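\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\GL}{\mathbf{GL}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fri}{\mathfrak{i}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ot}{\otimes}
\newcommand{\sing}{\mathrm{sing}}
\DeclareMathOperator{\Sym}{Sym}
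\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Resolution and normalization]
{Resolution and normalization\\ of $\GL$-varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the singularities of $\GL$-varieties, that is, of varieties of
tensors defined without reference to the dimension of the underlying vector
space. We prove that Hironaka's theorem holds uniformly in this dimension:
In characteristic zero, blowing up one ideal generated by finitely many
orbits gives a log resolution in all large dimensions at once.
This answers a question of Chiu, Danelon, and Draisma.
In contrast, normalization is not uniform in the dimension:
The normalization of a $\GL$-variety need not be a $\GL$-variety.
\end{abstract}

\maketitle

\section{Introduction}

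We resolve the singularities of varieties of tensors in all dimensions
simultaneously. The resolution is given by a finite amount of data, is
functorial in the underlying vector space, and changes nothing over the
smooth locus. We also show that normalization admits no such finite
description.

A {\em $\GL$-variety}~\cite{BDES} is the spectrum $X$ of a reduced algebra
that is a polynomial representation of the infinite general linear group
and is generated by finitely many orbits. It determines an ordinary affine
variety $X\{V\}$ for each finite dimensional vector space $V$, and we write
$X\{n\}$ when $V=K^n$. Examples include the closures of the sets of
\begin{itemize}
\item matrices and tensors of bounded rank,
\item tensors of bounded slice rank or partition rank, and
\item forms of fixed degree and bounded strength.
\end{itemize}
Draisma~\cite{Draisma} proved that $\GL$-varieties are topologically
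noetherian. Chiu, Danelon, and Draisma~\cite{CDD} showed that the singular
loci of the $X\{n\}$, for large $n$, form a $\GL$-variety $X_{\sing}$;
see Chiu, Danelon, and Snowden~\cite{CDS} for intrinsic descriptions of it.
It is asked in~\cite{CDD} whether $X$ also has a suitably functorial
resolution of singularities, and partial results are obtained there when
$\dim X\{n\}$ grows linearly with $n$. Here we make no assumption on growth.

Each $X\{n\}$ has a canonical resolution, which is equivariant. But
$X\{n+1\}$ is in general not smooth over $X\{n\}$, so the usual
functoriality does not compare these resolutions, nor does it bound the
number of blow-ups. The usual termination proofs are inductions on a
dimension that here tends to infinity.

In Section~\ref{sec:charts}, we set up local coordinates that come in
blocks indexed by partitions. In Section~\ref{sec:weights}, we attach
canonical weights to these blocks, treating larger partitions first, and we
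show that the weights are compatible with increasing $n$.
In Section~\ref{sec:blowups}, we blow up the resulting centers and prove
that the process stops. We pass from weighted blow-ups to an ordinary
blow-up in Section~\ref{sec:resolution}, and we treat normalization in
Section~\ref{sec:normalization}.

We adapt several ideas from finite dimensions. Resolution by weighted
blow-ups is due to Abramovich, Temkin, and W{\l}odarczyk~\cite{ATW} and to
McQuillan~\cite{McQuillan}. We use W{\l}odarczyk's presentation by extended
Rees algebras, and his argument that the invariant
improves~\cite{Wlodarczyk}. Measuring order along a foliation first, as
in~\cite{ABTW}, allows us to replace induction on dimension by Draisma's
induction on the largest partition. Our treatment of quotient singularities
uses the torific ideals of Abramovich and de Jong~\cite{AdJ}.

\medskip

\noindent
{\bf Example}.
Let $X\{n\}$ be the variety of $n\times n$ matrices of rank at most $r$,
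and let $J$ be the product of the ideals of minors of sizes $1,\ldots,r$.
Then $J$ is generated by finitely many orbits, and blowing it up resolves
$X\{n\}$ for every $n>r$. This is the classical construction of complete
collineations~\cite{Vainsencher}.

\medskip

Our main result, Theorem~\ref{thm:main}, says that such an ideal always
exists.

\medskip

\noindent
{\bf Theorem.}
{\em Let $X$ be an irreducible $\GL$-variety, and let $\fa\neq0$ be an
ideal generated by finitely many orbits with $X_{\sing}\subset V(\fa)$.
There is an ideal $J$, generated by finitely many orbits and with
$V(J)=V(\fa)$, such that for all large $N$,
\begin{itemize}
\item[(i)] the blow-up of $X\{N\}$ along $J\{N\}$ is smooth, and
\item[(ii)] $\fa\{N\}$ defines on it a divisor with simple normal crossing
support.
\end{itemize}}

\medskip

We deduce the following (Corollary~\ref{cor:functorial}).

\medskip

\noindent
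{\bf Corollary.}
{\em Every irreducible $\GL$-variety has a projective resolution
$\widetilde X\{V\}\to X\{V\}$, for $\dim V$ large, whose homogeneous
coordinate ring is a finitely generated algebra in polynomial functors
of $V$. The dual complex of its exceptional divisor is eventually
independent of $\dim V$.}

\medskip

In each dimension, a resolution factors through the normalization.
Theorem~\ref{thm:normalization} shows that this factorization can leave the
category of $\GL$-varieties.

\medskip

\noindent
{\bf Theorem.}
{\em There is an irreducible $\GL$-variety $X$ whose normalization is not a
$\GL$-variety, although each $X\{n\}$ is the cone over a smooth projective
variety.}

\medskip

Throughout, $K$ is an algebraically closed field of characteristic~$0$.
Points of finite dimensional varieties are closed points. For algebras and
stable ideals with a group action, {\em finitely generated} means generated
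by finitely many orbits.

\section{$\GL$-varieties and their charts}\label{sec:charts}

In this section, we fix notation, state the results that we quote, and
describe the local structure of smooth $\GL$-varieties.

\subsection*{Polynomial representations}
Let $\V$ have basis $e_1,e_2,\ldots$, and let $\V_r$ be the span of the
$e_i$ with $i>r$. Let $G(r)$ be the group of automorphisms of $\V_r$ fixing
almost all $e_i$, and set $\GL=G(0)$. A {\em polynomial representation} of
$G(r)$ is a direct sum of Schur modules $S_\lambda(\V_r)$. We say that
$S_\lambda(\V_r)$ has {\em type} $\lambda$ and {\em degree} $|\lambda|$.
Fix a total order on partitions that refines the order by size.
It is a well-order with least element $\varnothing$. For $n\geq r$, we have
\begin{equation}\label{eqn:branch}
S_\lambda(\V_r)\cong S_\lambda(\V_n)\oplus
(\text{finitely many summands of smaller degree})
\end{equation}
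as representations of $G(n)$.

A {\em $G(r)$-algebra} is a commutative algebra $A$ in polynomial
representations of $G(r)$. For $n\geq r$, let $A\{n\}$ be its part of
degree zero for $G(n)$. This is the value of the corresponding polynomial
functor on $\langle e_{r+1},\ldots,e_n\rangle$. We write $H_n$ for the
general linear group of that space, so $H_n=\GL_n$ when $r=0$.
If $\fri$ is a finitely generated stable ideal and $n$ is large, then the
$H_m$-translates of $\fri\{n\}$ generate $\fri\{m\}$ for all $m\geq n$.
We write $\A(P)=\Spec\Sym(P)$.

\subsection*{Quoted results}
A {\em log resolution} of an ideal sheaf $\fb$ on a variety is a proper
birational morphism from a smooth variety on which $\fb$ defines a divisor
with simple normal crossing support.

\begin{thm}\label{thm:quoted}
Let $X$ be a $\GL$-variety.
\begin{itemize}
\item[(a)] \cite{Draisma} Every closed stable subset of $X$ is the zero set
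of a finitely generated stable ideal.
\item[(b)] \cite{CDD,CDS} There is a closed $\GL$-subvariety $X_{\sing}$
such that $X_{\sing}\{n\}$ is the singular locus of $X\{n\}$ for all
large~$n$.
\item[(c)] \cite{Hironaka}, \cite[Theorems~3.35 and~3.36]{Kollar}
To each finite dimensional irreducible variety $Y$ with a nonzero ideal
sheaf $\fb$ vanishing on the singular locus, one can assign a finite
sequence of blow-ups, with centers over $V(\fb)$, whose composite is a log
resolution of $\fb$. The assignment commutes with smooth morphisms, up to
empty blow-ups.
\end{itemize}
\end{thm}

\subsection*{Manifolds}
We need to remove closed subsets from affine $\GL$-varieties.

\begin{definition}
A {\em $G(r)$-manifold} is a scheme $Y=\Spec A\setminus V(\fri)$, where $A$
is a finitely generated $G(r)$-domain and $\fri\neq0$ is a finitely
generated stable ideal, such that
$Y\{n\}=\Spec A\{n\}\setminus V(\fri\{n\})$ is smooth for all $n\geq r$.
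The points of $Y\{n\}$ are the points of {\em level} $n$.
\end{definition}

For $m\geq n$, the variety $Y\{n\}$ is the fixed locus in $Y\{m\}$ of the
torus $\Gm$ scaling $e_{n+1},\ldots,e_m$. So it suffices to check
smoothness at large levels. This torus contracts the points of $Y\{m\}$
outside $V(\fri\{n\})$ into $Y\{n\}$. When $n$ is large, every point of
$Y\{m\}$ has an $H_m$-translate outside $V(\fri\{n\})$. We refer to these
two operations as {\em contracting} and {\em translating}.

\begin{lemma}\label{lem:chart}
Let $p\in Y\{n\}$. There are $h\in\fri\{n\}$ with $h(p)\neq0$ and a finite
length $G(n)$-subrepresentation $P\subset A$, with no part of degree zero,
such that
\[ A_h=A\{n\}_h\ot\Sym(P). \]
If $A$ has a $\ZZ^k$-grading preserved by $G(r)$ and $\fri$ is graded, then
$h$ may be chosen homogeneous and $P$ graded.
\end{lemma}

\begin{proof}
Let $\fn\subset A$ be the part of positive degree for $G(n)$. Then
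$\fn/\fn^2$ is a finite sum $\bigoplus M_\lambda\ot S_\lambda(\V_n)$, where
the $M_\lambda$ are finite $A\{n\}$-modules. At level $m$, it gives the
conormal bundle of $Y\{n\}$ in $Y\{m\}$, so each $M_\lambda$ is locally free
on $Y\{n\}$. Choose elements of the $M_\lambda$ forming bases at $p$, and
choose $h$ so that they form bases where $h\neq0$. In the graded case, all
of these may be chosen homogeneous. Lifting the bases gives $P$. The map
$A\{n\}_h\ot\Sym(P)\to A_h$ is onto by induction on degree. At each level,
it is a surjection of domains of the same dimension, so it is an
isomorphism.
\end{proof}

\subsection*{Local charts and blocks}
A {\em local chart} is a $G(n)$-algebra $C=\cO\ot\Sym(P)$, where $\cO$ is
the local ring of a smooth variety at a point and $P$ is as in the lemma.
Localizing $A$ over $A\{n\}$ at $p$ gives the local chart at $p$.
Let $\fm\subset C$ be generated by $P$ and the maximal ideal of $\cO$.
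A subspace of $C$ {\em vanishes} (at $p$) if it lies in $\fm$.

A {\em coordinate system} is a list of irreducible subrepresentations
$x_1,\ldots,x_s$ of $\fm$, called {\em blocks}, whose direct sum maps
isomorphically to $\fm/\fm^2$. The blocks of type $\varnothing$ are then
spanned by a regular system of parameters of $\cO$. The other blocks
generate $C$ freely over $\cO$, by Nakayama's lemma and a count of ranks.

The number of blocks of each type is the same at all points of $Y\{n\}$.
The largest type $\lambda$ that occurs is the {\em top type}.
By~\eqref{eqn:branch}, neither $\lambda$ nor the number of blocks of type
$\lambda$ depends on $n$. A {\em top derivation} of $C$ is a $K$-derivation
that kills every irreducible subrepresentation of type smaller than
$\lambda$. For example, the partial derivatives along a block of top type,
in any coordinate system, are top derivations.

\section{Canonical weights}\label{sec:weights}

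In this section, we define our local invariant and show that it is
compatible with a change of level.

\subsection*{Weighted systems}
A {\em weighted system} $S$ on a local chart $C$ is a coordinate system
$x_1,\ldots,x_s$ with rational weights $w_i\geq0$. We always list the blocks
so that types are nonincreasing, and weights are nonincreasing within each
type. We compare the vectors $w(S)=(w_1,\ldots,w_s)$ lexicographically,
ignoring final zeros. The {\em filtration} of $S$ consists of the ideals
$F_q$ generated by the monomials in the blocks of weight at least $q$.
Thus $F_q=C$ for $q\leq0$. By the Leibniz rule,
\begin{equation}\label{eqn:lower}
\delta F_q\subset F_{q-w_1}\quad\text{for every top derivation }\delta .
\end{equation}

A {\em marked family} $R$, on a local chart or a manifold, is a finite set
of pairs $(W,q)$, where $W$ is a finite length subrepresentation of the
coordinate ring and $q>0$ is rational. We say that $R$ {\em vanishes} at a
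point if every $W$ does, and we write $R=0$ if every $W$ is zero. A weighted
system is {\em admissible} for $R$ if $W\subset F_q$ for all $(W,q)\in R$.

We look for the admissible system with the smallest weight vector.
The next definition gives a certificate of minimality.

\begin{definition}\label{def:tight}
Let $S$ be admissible for $R$, and consider the local charts
$C_i=C/(x_1,\ldots,x_{i-1})$. Let $E_0$ be the set of pairs $(f,q)$ with
$f\in W$ and $(W,q)\in R$. For $i\geq1$, let $E_i\subset C_i\times\QQ$ be
the smallest set that
\begin{itemize}
\item contains the image of $E_{i-1}$,
\item is closed under $K$-linear combinations with $q$ fixed, and
\item is closed under $(f,q)\mapsto(\delta f,q-w_i)$ for all top
derivations $\delta$ of $C_i$.
\end{itemize}
We call $S$ {\em tight} if $x_i\times\{w_i\}\subset E_i$ whenever $w_i>0$.
\end{definition}

\begin{lemma}\label{lem:minimal}
If $S$ is tight and $S'$ is admissible, then $w(S')\geq w(S)$.
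In case of equality, their filtrations $F$ and $F'$ coincide.
\end{lemma}

\begin{proof}
We induct on the number of blocks, allowing $E_0$ to be any set of pairs.
Let $\lambda$ be the top type, set $\nu=w_1$, and suppose $w_1'\leq\nu$.
By~\eqref{eqn:lower}, we have $f\in F_q'$ for all $(f,q)\in E_1$.
Hence $x_1\subset F_\nu'$.

In $\fm/\fm^2$, the block $x_1$ therefore projects isomorphically to some
block $x_j'$ of type $\lambda$ and weight at least $\nu$. So
$w_1'=w_j'=\nu$. Replacing $x_j'$ by $x_1$ does not change $F'$. This is
clear if $\nu=0$. Otherwise, let $\fb$ be generated by the monomials of
weight at least $\nu$ in the other blocks of $S'$. Then
$F_\nu'=(x_j')+\fb=(x_1)+\fb+\fm x_j'$, and Nakayama's lemma gives
$F_\nu'=(x_1)+\fb$, as required.

We may thus assume $x_1'=x_1$. The remaining blocks of $S'$ are admissible
for the image of $E_1$ in $C/(x_1)$. Induction gives $w(S')\geq w(S)$, and
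in case of equality it gives $F_q+(x_1)=F_q'+(x_1)$ for all $q$.
In that case, let $i>1$. If $x_i$ has type $\lambda$, then $w_i\leq\nu$, so
$(x_1)\subset F'_{w_i}$. If $x_i$ has smaller type, then this type does not
occur in the representation $(x_1)$. Either way $x_i\subset F'_{w_i}$.
Hence $F\subset F'$, and the reverse inclusion follows by symmetry.
\end{proof}

\begin{prop}\label{prop:tight}
Every marked family that vanishes on a local chart has a tight system.
\end{prop}

\begin{proof}
We induct on the number of blocks. Let $\lambda$ be the top type. Let
$\ord W\in\{1,2,\ldots,\infty\}$ be the order of vanishing of $W$ after all
blocks of smaller type are set to zero. This does not depend on the
coordinates. Set
\begin{equation}\label{eqn:nu}
\nu=\max_{(W,q)\in R}\ q/\ord W .
\end{equation}
If $\nu=0$, let $x$ be any block of type $\lambda$. If $\nu>0$, choose
$(W,q)$ with $\ord W=a$ and $q=a\nu$. The partial derivatives of $W$ of
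order $a-1$ along the blocks of type $\lambda$ span a subrepresentation of
$\fm$ whose image in $\fm/\fm^2$ has a nonzero part of type $\lambda$.
Let $x$ be an irreducible summand of type $\lambda$ with nonzero image.

In both cases, complete $x$ to a coordinate system. Let $W_j\subset C/(x)$
be spanned by the images of the partial derivatives of $W$ of order $j$
along $x$. Define the {\em coefficient family}
\begin{equation}\label{eqn:coeff}
R'=\{(W_j,\,q-j\nu):(W,q)\in R,\ j\geq0,\ j\nu<q\},
\end{equation}
omitting zero spaces. It is finite: If $\nu=0$, then either $C$ is a
polynomial ring in $x$, or $\lambda=\varnothing$ and $R=0$. The family $R'$
vanishes, and its orders along the remaining blocks of type $\lambda$ are at
least $q/\nu-j$ (infinite if $\nu=0$). By induction, $R'$ has a tight system
$\overline S$, whose weights of type $\lambda$ are at most $\nu$.

Lift $\overline S$ to $C$, inside the subalgebra generated by $\cO$ and the
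other blocks if $\lambda\neq\varnothing$, and put $x$ first with weight
$\nu$. The resulting system is admissible by Taylor's formula in $x$.
(When $\lambda=\varnothing$, apply that formula in the completion. The
choice of lifts does not affect the filtration, since $x$ has the largest
weight.) It is tight, since $x\times\{\nu\}\subset E_1$ when $\nu>0$ and the
image of $E_1$ contains the pairs from $R'$.
\end{proof}

\subsection*{The invariant}
Let $R$ be a marked family on a manifold $Y$, and let $p\in Y\{n\}$. If $R$
vanishes at $p$, we write $\inv(p)$ for the weight vector of a tight system
and $F(p)$ for its filtration. Otherwise we set $\inv(p)=\infty$, and regard
its first entry as $\infty$. Smaller values mean worse singularities.
By Lemma~\ref{lem:minimal}, $F(p)$ is the unique admissible filtration with
the smallest weight vector. In particular, $\inv$ and $F$ are compatible
with $H_n$. They are also compatible with multiplying $Y$ by $\Gm$, since a
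tight system stays tight when the new coordinate gets weight zero.

\begin{lemma}\label{lem:semi}
Suppose $R$ vanishes at $p\in Y\{n\}$. For all $p'$ in a neighborhood of
$p$, we have $\inv(p')\geq\inv(p)$. Equality holds exactly when the blocks
of positive weight at $p$ vanish at $p'$, and then these blocks also
define $F(p')$.
\end{lemma}

\begin{proof}
Let $S$ be the system constructed in Proposition~\ref{prop:tight}. Its
blocks, the partial derivatives used, and the linear relations that prove
tightness are all defined on a neighborhood of $p$. After shrinking it, the
inclusions $W\subset F_q$ hold there, and the blocks give coordinates at each
$p'$ once constants are subtracted from those of type $\varnothing$.
If the blocks of positive weight vanish at $p'$, then $S$ is tight at $p'$.

Conversely, let $S'$ be admissible at $p'$ with $w(S')\leq w(S)$, and repeat
the proof of Lemma~\ref{lem:minimal}. At stage $i$, that proof obtains
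$x_i\subset F'_{w_i}$ in $C_i$ before using that $x_i$ vanishes. So it shows
that $x_i$ vanishes at $p'$ whenever $w_i>0$, and that $w(S')=w(S)$.
\end{proof}

\subsection*{Polarization}
When the level increases, a block of top type splits, and most derivatives
along it stop being top derivations. The next lemma shows that nothing is
lost. We take partial derivatives $\partial_\xi$ along $x$ for $\xi$ in the
restricted dual of $x$.

\begin{lemma}\label{lem:polar}
Let $A=A'\ot\Sym(x)$ be a $G(r)$-algebra with $x=S_\lambda(\V_r)$ and
$\lambda\neq\varnothing$. Let $W\subset A$ be a subrepresentation and
$n\geq r$. The span of all $\partial_\xi W$ equals the span of those for
which $\xi$ is supported on the weight spaces of $S_\lambda(\V_n)$.
\end{lemma}

\begin{proof}
Let $f\in W$ and $\xi$ involve only $e_{r+1},\ldots,e_m$, where $m\geq n$.
Let $g\in G(r)$ send $e_i$ to $e_i+e_{i+m}$ for $r<i\leq m$ and fix the
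other basis vectors. Obtain $\xi'$ from $\xi$ by renaming each $e_i$ as
$e_{i+m}$. The differential $A\to A\ot x$ is equivariant, and
$\xi'\circ g=\xi$ on $x\{m\}$. Hence
$\partial_{\xi'}(gf)=g(\partial_\xi f)$, and this element lies in the second
span. That span is stable under diagonal matrices. So it contains the
component of weight zero in the $e_i$ with $i>m$, which is
$\partial_\xi f$.
\end{proof}

\subsection*{Contacts}
Let $Y=\A(x)\times Y'$ be a $G(r)$-manifold, where $x=S_\lambda(\V_r)$ has
the top type $\lambda\neq\varnothing$. We call $(x,\nu)$ a {\em contact} for
$R$ if either $\nu=0$, or some $(W,q)\in R$ has $q=a\nu$ for an integer $a$
and satisfies the following: At every point of every level, $x$ lies in the
span of the spaces $\delta_1\cdots\delta_{a-1}W$, where the $\delta_i$ are
top derivations of the local chart. Formula~\eqref{eqn:coeff} then defines a
marked family $R'$ on $Y'$.

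Contacts exist locally. Indeed, suppose $R$ vanishes at a point $p$ of level
$n$ on a manifold of top type $\lambda\neq\varnothing$. The block $x$ in the
proof of Proposition~\ref{prop:tight} splits off from a suitable
$G(n)$-algebra $A_h$ with $h(p)\neq0$. By Lemma~\ref{lem:polar}, applied
$a-1$ times, $(x,\nu)$ is a contact on the $G(n)$-manifold $\Spec A_h$,
where $\nu$ is the first entry of $\inv(p)$.

\begin{lemma}\label{lem:contact}
Let $(x,\nu)$ be a contact, and let $p\in Y\{n\}$ have image $p'\in Y'\{n\}$.
The following are equivalent:
\begin{itemize}
\item[(a)] the first entry of $\inv_R(p)$ is at most $\nu$;
\item[(b)] $R'$ vanishes at $p'$, the weights of type $\lambda$ in
$\inv_{R'}(p')$ are at most $\nu$, and $x$ vanishes at $p$ if $\nu>0$.
\end{itemize}
When they hold, $F(p)$ is defined by a tight system for $R'$ at $p'$
together with the irreducible $G(n)$-summands of $x$, each of weight $\nu$.
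\end{lemma}

\begin{proof}
Call the system in the last sentence $S$. (When $\nu=0$, subtract constants
from the summands of type $\varnothing$.) Whenever $S$ is defined, it is
admissible for $R$ by Taylor's formula. Thus (b) implies (a).

Assume (a), and set $F=F(p)$. By~\eqref{eqn:lower}, we have
$x\subset F_\nu$. By~\eqref{eqn:lower} and Lemma~\ref{lem:polar}, all partial
derivatives of $W$ of order $j$ along $x$ lie in $F_{q-j\nu}$. Setting $x=0$
is the operator $\sum_\alpha(-x)^\alpha\partial^\alpha/\alpha!$, so
$W_j\subset F_{q-j\nu}$. Hence $R'$ vanishes at $p'$, and $S$ is defined.
Moreover, $F$ is admissible for the family $R''$ obtained from $R'$ by adding
$(x,\nu)$ if $\nu>0$.

The system $S$ is tight for $R''$. Indeed, the summands of $x$ are present
from the start when $\nu>0$, and the derivations used for $R'$ extend by zero
on these summands. Lemma~\ref{lem:minimal} gives $\inv_R(p)\geq w(S)$. As $S$
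is admissible for $R$, equality holds and $S$ defines $F$. This also
proves~(b).
\end{proof}

\subsection*{Change of level}
A weighted system at $p\in Y\{n\}$ gives one at the same point of level
$m\geq n$: Decompose each block under $G(m)$, and let the summands keep its
weight. We call this {\em restriction}. Restriction preserves strict
inequalities of weight vectors. Indeed, if two vectors first differ in type
$\mu$, then by~\eqref{eqn:branch} the larger types add the same weights to
both in each type $\geq\mu$.

\begin{cor}\label{cor:level}
For $p\in Y\{n\}$ and $m\geq n$, the invariant and filtration of $p$ at
level $m$ are obtained by restriction from level $n$.
\end{cor}

\begin{proof}
We may assume that $R$ vanishes at $p$. Induct on the number of blocks of
positive degree at level $n$. If there are none, the level plays no role.
Otherwise choose a contact near $p$, apply the induction hypothesis to $R'$,
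and apply Lemma~\ref{lem:contact} at both levels.
\end{proof}

\section{Weighted blow-ups and termination}\label{sec:blowups}

We now glue the local filtrations to a global center and blow it up.
Let $R\neq0$ be a marked family on a $G(r)$-manifold
$Y=\Spec A\setminus V(\fri)$, and suppose $R$ vanishes at some point.

\subsection*{The center}
By Lemma~\ref{lem:semi}, the invariant has a smallest value on $Y\{n\}$ for
each large $n$, attained on a smooth closed subvariety $Z\{n\}$. We call
these subvarieties the {\em center}.

\begin{prop}\label{prop:center}
The smallest values at large levels are obtained from one of them, $\tau$, by
restriction. There are finite length subrepresentations $\ff_q\subset A$, for
$q>0$, with the following property: For every large $m$ and $p\in Y\{m\}$,
the space $\ff_q$ generates $F_q(p)$ if $p\in Z\{m\}$, and it generates the
unit ideal of the local chart otherwise.
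\end{prop}

\begin{proof}
Fix a large $n$, let $\tau$ be the smallest value at level $n$, and let
$m\geq n$. Translating does not change the invariant, and contracting cannot
increase it, by Lemma~\ref{lem:semi}. So the smallest value on $Y\{m\}$ is
attained on $Y\{n\}$, and it is the restriction of $\tau$ by
Corollary~\ref{cor:level}.

Let $Y^{(m)}\subset Y$ be the complement of $V(\fri\{m\})$. It is affine over
$Y\{m\}$. By Lemma~\ref{lem:semi}, the ideals $F_q(p)$ along $Z\{m\}$ and the
unit ideal elsewhere define an ideal sheaf $\cF_q^{(m)}$ on $Y^{(m)}$. It is
$H_m$-stable and is locally generated by finitely many $G(m)$-orbits.
Consider the points of $Y\{m\}\setminus V(\fri\{n\})$ over which
$\cF_q^{(m)}$ and $\cF_q^{(n)}$ agree. They form an open set, stable under
the contracting torus, which contains $Y\{n\}$ by Corollary~\ref{cor:level}.
So the two sheaves agree on $Y^{(n)}$. The same holds for any two large
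levels, and the sheaves glue to a $G(r)$-stable ideal sheaf $\cF_q$ on $Y$.

Cover $Y\{n\}$ by finitely many charts as in Lemma~\ref{lem:chart}. Clearing
denominators, we find finitely many elements of $A$ that are sections of
$\cF_q$ on $Y^{(n)}$ and whose $G(n)$-orbits generate it there. They are
sections of $\cF_q$ on every $Y^{(m)}$. Indeed, the quotient by
$\cF_q^{(m)}$ is locally filtered by free modules over the functions on
$Z\{m\}$, and each component of $Z\{m\}$ is $H_m$-stable and so meets
$Y^{(n)}$. Let $\ff_q$ be the representation generated by these elements.
It generates $\cF_q$ everywhere, by translating.
\end{proof}

If $A$, $\fri$, and the spaces in $R$ are graded by $\ZZ^k$, then $\cF_q$ is
graded by uniqueness, and we choose $\ff_q$ graded.

\subsection*{Blowing up}
Choose a positive integer $\ell$ clearing the denominators of the entries
$w_i$ of $\tau$ and of the marks $q$. Choose $j_0$ at least as large as all
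$\ell w_i$ and $\ell q$. Enlarge the $\ff_q$ so that $W\subset\ff_q$ for
$(W,q)\in R$. Set
\[
A^+=A\big[u,\ u^{-j}\ff_{j/\ell}:1\leq j\leq j_0\big]\subset A[u^{\pm1}],
\qquad
R^+=\{(u^{-\ell q}W,q):(W,q)\in R\}.
\]
Over a point outside the center with local chart $C$, the ring $A^+$ becomes
$C[u^{\pm1}]$. Over a point of the center, it becomes
\[
C[u,\hat x_1,\ldots,\hat x_s],\qquad \hat x_i=u^{-\ell w_i}x_i ,
\]
which is smooth at each level, with coordinates $u$ and the $\hat x_i$.
Thus $\widehat Y=\Spec A^+\setminus V(\fri A^+)$ is a manifold. Its
{\em vertex} is the common zero set of the $u^{-j}\ff_{j/\ell}$, which is
given locally by $\hat x_i=0$ for $w_i>0$.

The {\em weighted blow-up} $Y^+$ is the complement of the vertex in
$\widehat Y$. It is a $G(r)$-manifold with one more block of type
$\varnothing$ than $Y$ and the same number of each other type. The grading by
powers of $u$ gives it an action of $\Gm$.

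\begin{lemma}\label{lem:drop}
The invariant of $R^+$ is larger than $\tau$ at all points of $Y^+$ of large
level.
\end{lemma}

\begin{proof}
This is clear over the complement of the center. Let $p$ be in the center,
with tight system $S$, and let $\hat p$ be the point of the vertex over $p$
with $u=0$. Give $\hat x_i$ weight $w_i$ and $u$ weight zero. This system is
admissible for $R^+$ at $\hat p$. If $\delta$ is a top derivation of $C_i$,
then by~\eqref{eqn:lower} $u^{\ell w_i}\delta$ is a top derivation of the
corresponding quotient of the chart at $\hat p$. So each pair $(f,q)$ in
$E_i$ gives a pair $(u^{-\ell q}f,q)$ in the corresponding set for $R^+$,
and the system is tight.

By Lemma~\ref{lem:semi}, the points near $\hat p$ and off the vertex have
invariant larger than $\tau$. Every point of $Y^+$ over $p$ has $u=0$, so
$\Gm$ moves it into any given neighborhood of $\hat p$. This action
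preserves the invariant.
\end{proof}

\subsection*{Termination}
Lemma~\ref{lem:drop} does not by itself imply termination, since the level
needed, and with it the length of the invariant, may grow at each step.

A {\em run} is a sequence $(Y_k,R_k)$ in which each term is obtained from the
previous one by a weighted blow-up or by an {\em idle step}. An idle step
replaces $A$ by $A[u^{\pm1}]$ and multiplies each $W$ by a power of $u$.
Restricting a run to the preimages of a chart $\Spec A_h$ gives a run of
$G(n)$-manifolds. The steps whose centers miss these preimages become idle.

\begin{thm}\label{thm:termination}
A run has only finitely many steps that are not idle.
\end{thm}

\begin{proof}
We induct on the top type $\lambda$ and then on the number of blocks of type
$\lambda$, for all $r$ at once. Suppose a run has infinitely many steps that
are not idle. By Lemma~\ref{lem:drop}, its smallest invariants $\tau_k$ are
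nondecreasing and increase at each such step.

\subsubsection*{Finite dimension}
Suppose $\lambda=\varnothing$, so the $Y_k$ are ordinary varieties. The torus
$\Gm^k$ acts on $Y_k$ with finite stabilizers, since after each step some
homogeneous function of nonzero degree in the new variable is nonzero at any
given point. The center is stable under this torus, so its codimension is at
most $\dim Y_k-k=\dim Y_0$. This bounds the number of nonzero entries of
$\tau_k$. By~\eqref{eqn:nu} and~\eqref{eqn:coeff}, once $w_1,\ldots,w_{i-1}$
are fixed, $w_i$ is $0$ or $q/a$, with $q$ in a fixed finite set and $a$ a
positive integer. These numbers contain no infinite increasing sequence.
So the entries of $\tau_k$ stabilize one after another, a contradiction.

\subsubsection*{Choice of a contact}
Suppose $\lambda\neq\varnothing$. By~\eqref{eqn:nu}, the first entry of
$\tau_k$ is eventually a constant $\nu$. We renumber so that this holds from
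$k=0$. For a large $n$, cover $Y_0\{n\}$ by finitely many charts, each of
which either has a contact $(x,\nu)$ or has first entry larger than $\nu$ at
all its points of level $n$. In a chart of the second kind, the same holds at
all higher levels, by contracting, so no center meets its preimage. Every
center meets the preimage of some chart, by translating. We may therefore
restrict the run and assume that $Y_0=\A(x)\times Y_0'$ has a contact
$(x,\nu)$, with coefficient family $R_0'$.

\subsubsection*{Removing a block}
We construct a run $(Y_k',R_k')$, with the same idle steps, such that all
points of $Y_k$ with first entry $\nu$ lie in an open subset
$\A(x^{(k)})\times Y_k'$, on which $(x^{(k)},\nu)$ is a contact with
coefficient family $R_k'$. At an idle step, we only multiply by powers of
$u$.

Consider any other step. By Lemma~\ref{lem:contact}, the filtration being
blown up is generated by $x^{(k)}$, with weight $\nu$, and by the filtration
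of the center of $R_k'$. If $R_k'=0$, the latter filtration is trivial, and
we take $\widehat Y_k'=Y_k'\times\A^1$ to be all vertex. In either case, the
part of $\widehat Y_k$ over our open subset is
\[
\A(x^{(k+1)})\times\widehat Y_k',\qquad x^{(k+1)}=u^{-\ell\nu}x^{(k)} .
\]
For each top derivation $\delta$ at a point of $Y_k$, the derivation
$u^{\ell\nu}\delta$ is a top derivation at the points above it. Hence
$(x^{(k+1)},\nu)$ is a contact. Its coefficient family consists of the pairs
$(u^{-\ell(q-j\nu)}W_j,\,q-j\nu)$, so it is $(R_k')^+$.

A point of $Y_{k+1}$ can lie over the vertex of $\widehat Y_k'$ only if
$\nu>0$ and $x^{(k+1)}$ does not vanish there. Its first entry is then larger
than $\nu$, by Lemma~\ref{lem:contact}. Points with first entry $\nu$ do
exist on $Y_{k+1}$. So $R_k'\neq0$, and we may take $Y_{k+1}'=(Y_k')^+$.

The new run has infinitely many steps that are not idle, and $Y_0'$ has fewer
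blocks of type $\lambda$ than $Y_0$. This contradicts the induction
hypothesis.
\end{proof}

\section{Log resolutions of $\GL$-varieties}\label{sec:resolution}

In this section, we prove our main theorem. Weighted blow-ups give a manifold
with a torus action, whose quotient may have quotient singularities of
unbounded dimension. We reduce these to singularities of bounded dimension,
to which Theorem~\ref{thm:quoted}(c) applies.

\subsection*{Semistability}
Consider a sequence of manifolds $Y_k\subset\Spec A_k$ that starts with an
affine space $\A(P)$ and proceeds by weighted blow-ups and by passing to
closed submanifolds defined by graded prime ideals. Here $k$ counts the
blow-ups, and $A_k$ is graded by $\ZZ^k$, with $u^{-\chi}$ of weight $\chi$.
For a point $z$ of $\Spec A_k\{n\}$, let $\sigma(z)$ be the real cone spanned
by the weights of the homogeneous functions that are nonzero at $z$. Only
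finitely many cones occur as $n$ and $z$ vary, since each is spanned by
weights of generators.

\begin{lemma}\label{lem:git}
There is $\theta\in\ZZ^k$ such that, for all $n$, the weight $\theta$ is
interior to $\sigma(z)$ when $z\in Y_k\{n\}$ and lies outside $\sigma(z)$
otherwise.
\end{lemma}

\begin{proof}
This is trivial for $k=0$, and it passes to closed submanifolds. Given
$\theta$ for $Y_k$, consider $(\theta,\epsilon)$ for a small rational
$\epsilon>0$. Let $z\in\Spec A_{k+1}\{n\}$ have image $z_0$.
If $z\in Y_{k+1}\{n\}$, then $\sigma(z)$ contains $\sigma(z_0)\times0$ and a
vector with positive last entry, so $(\theta,\epsilon)$ is interior to it.
If all $u^{-j}\ff_{j/\ell}$ vanish at $z$, then no vector in $\sigma(z)$ has
positive last entry. If $z_0\notin Y_k\{n\}$, then
$(\theta,0)\notin\sigma(z)$, because the part of $A_{k+1}$ of degree zero in
the new variable is $A_k$. Hence $(\theta,\epsilon)\notin\sigma(z)$ in both
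of these cases. One $\epsilon$ works for all the cones, and we clear its
denominator.
\end{proof}

\subsection*{Blow-ups determined at a finite level}
Let $X$ be an irreducible $\GL$-variety, and let $\fa$ and $J$ be nonzero
finitely generated stable ideals of $\cO(X)$. Write $X_J\{N\}$ for the
blow-up of $X\{N\}$ along $J\{N\}$. For $N\geq n$, let
$\Omega_N\subset X_J\{N\}$ be the open set where $J\{n\}$ generates the same
ideal sheaf as $J\{N\}$. There is a natural morphism
$\Omega_N\to X_J\{n\}$. We say that $J$ is {\em determined at level $n$} if,
for all $N\geq n$,
\begin{itemize}
\item this morphism is Zariski locally a product with an affine space,
\item $\fa\{n\}$ and $\fa\{N\}$ generate the same ideal sheaf on $\Omega_N$,
and
\item the $\GL_N$-translates of $\Omega_N$ cover $X_J\{N\}$.
\end{itemize}

\begin{thm}\label{thm:main}
Let $X$ be an irreducible $\GL$-variety, and let $\fa\neq0$ be a finitely
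generated stable ideal with $X_{\sing}\subset V(\fa)$. There is a finitely
generated stable ideal $J$ with $V(J)=V(\fa)$, determined at some level $n$,
such that $X_J\{N\}\to X\{N\}$ is a log resolution of $\fa\{N\}$ for all
$N\geq n$.
\end{thm}

\begin{proof}
Embed $X$ in some $\A(P)$, with prime ideal $\fp$. By
Theorem~\ref{thm:quoted}(a) and~(b), $X^\circ=X\setminus X_{\sing}$ is a
manifold.

\subsubsection*{Weighted resolution}
At a point of $X^\circ\{n\}$, choose blocks in $\fp$ that lift the conormal
space. They generate $\fp$ in the local chart, since a surjection of local
charts that is bijective on cotangent spaces is an isomorphism. They also
generate $\fp$ over a neighborhood, by Lemma~\ref{lem:chart}. Covering
$X^\circ\{n\}$ for one large $n$ and translating, we find a finite length
subrepresentation $W\subset\fp$ that generates $\fp$ along $X^\circ$.

If $\fp=0$, we skip to the next step with $X_0=X$. Otherwise, blow up
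repeatedly, starting with $Y_0=\A(P)$ and $R=\{(W,1)\}$. At a point of
$X^\circ\{n\}$, the conormal blocks can be chosen in $W$. Giving them weight
one and the other blocks weight zero defines a tight system. So the invariant
has a constant value $\tau^\circ$ on $X^\circ\{n\}$.

As long as $\tau_k<\tau^\circ$, the centers avoid the preimage
$X^\circ\times\Gm^k$ of $X^\circ$. By Theorem~\ref{thm:termination}, we reach
a first $k$ with $\tau_k=\tau^\circ$. The center then agrees with
$X\{n\}\times\Gm^k$ near $X^\circ\{n\}\times\Gm^k$. So the closure of
$X\{n\}\times\Gm^k$ in $Y_k\{n\}$ is a component of the center, and is
smooth. Thus the image of $A_k$ in
$\cO(X)[u_1^{\pm1},\ldots,u_k^{\pm1}]$ defines a manifold $X_k$.

\subsubsection*{Weighted principalization}
Continue blowing up $X_k$, now for the family $\{(W_\fa,1)\}$, where $W_\fa$
generates $\fa$. By Theorem~\ref{thm:termination}, we reach a manifold $Y$ on
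which the family vanishes nowhere. Let
\[
B=\bigoplus_\chi B_\chi\subset\cO(X)[u_1^{\pm1},\ldots,u_t^{\pm1}],
\qquad B_\chi=\fb_\chi u^{-\chi},
\]
be its ring. Then $B_0=\cO(X)$, and for some $\psi$, the space
$\fa\{n\}u^{-\psi}\subset B$ has no zeros on $Y\{n\}$ for large $n$.
All centers lie over $V(\fa)$. So $B$ localizes to the full Laurent ring over
$X\setminus V(\fa)$, and $V(\fb_\chi)\subset V(\fa)$ for all $\chi$.

The ring $B$ is generated by finitely many homogeneous representations.
Apply Gordan's lemma to monomials in these representations. It shows that
each $\fb_\chi$ is finitely generated. It also shows that, after replacing
the weight $\theta$ of Lemma~\ref{lem:git} by any sufficiently divisible
multiple, we have $B_{m\theta}=B_\theta^m$, and
$B_{\chi+(m+1)\theta}=B_\theta B_{\chi+m\theta}$ for each $\chi$ and all
large $m$.

\subsubsection*{Reduction to bounded dimension}
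For a large $n_0$, cover $Y\{n_0\}$ by finitely many graded charts
$B_h=B\{n_0\}_h\ot\Sym(P_h)$. Since $\theta$ is interior to the cones
$\sigma(z)$, we may shrink these charts, and replace $\theta$ by a multiple,
so that each $h$ has weight $\theta$. Multiply each $P_h$ by a large power of
$h$. The finite set $\Sigma$ of weights occurring in the $P_h$ then satisfies
$B_{\chi+m\theta}=B_\theta^mB_\chi$ for all $\chi\in\Sigma$ and $m\geq0$. Set
\[
J_0=\fb_\theta\prod_{\chi\in\Sigma}\fb_\chi .
\]
We claim that $J_0$ is determined at every large level $n$.

Consider the standard affine charts of the blow-up given by one of the $h$
and by nonzero elements $b_\chi\in B_\chi\{n\}$ for $\chi\in\Sigma$. Their
translates cover $X_{J_0}\{N\}$ for all $N\geq n$. Indeed, $Y\{N\}$ maps onto
$\Proj\bigoplus_mB_{m\theta}\{N\}$ by Lemma~\ref{lem:git}. So we can move any
point to one where some $h$ generates $\fb_\theta$. The ideal
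$\prod_\Sigma\fb_\chi$ is finitely generated for $G(n_0)$, which fixes $h$.
So a second move arranges that this ideal is generated by a product of
elements of level $n$.

By our choice of $\theta$ and $\Sigma$, the ring $D$ of such a chart is
generated by the part $(B_h)_0$ of weight zero and by the spaces
$(B_h)_\chi/b_\chi$ for $\chi\in\Sigma$. Write
$B_h=B\{n\}_h\ot\Sym(\bigoplus_\Sigma y_\chi)$, where the
$G(n)$-representation $y_\chi$ has weight $\chi$. For homogeneous
$c\in B\{n\}_h$, we have
\[
c\,y_{\chi_1}\cdots y_{\chi_d}
=(c\,b_{\chi_1}\cdots b_{\chi_d})\,
(y_{\chi_1}/b_{\chi_1})\cdots(y_{\chi_d}/b_{\chi_d}),
\]
and the first factor on the right lies in $B\{n\}_h$ and has the same weight
as the left side. It follows that
\[
D=D\{n\}\ot\Sym\Big(\bigoplus_{\chi\in\Sigma}y_\chi/b_\chi\Big).
\]
The $\GL_n$-translates of the $\Spec D\{n\}$ cover $X_{J_0}\{n\}$, so this
gives the local product structure. Finally, write
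$1=\sum c_if_iu^{-\psi}$ with $f_i\in\fa\{n\}$ and $c_i\in B_h$ of weight
$-\psi$. Then $f=\sum(c_ifu^{-\psi})f_i$ for all $f\in\fa$, with coefficients
in $(B_h)_0$. So $\fa\{n\}$ generates $\fa D$, and the claim follows.

\subsubsection*{The remaining blow-ups}
Apply Theorem~\ref{thm:quoted}(c) to $X_{J_0}\{N\}$ and the pullback of
$\fa\{N\}$, for each $N\geq n$. The resulting sequence is
$\GL_N$-equivariant, and over $\Omega_N$ it is pulled back from level $n$.
The translates of $\Omega_N$ cover, so the sequence has the same length for
all $N$. We show by induction that its $i$-th term is $X_{J_i}\{N\}$, for an
ideal $J_i$ determined at level $n$ with $V(J_i)\subset V(\fa)$.

Let $\mathcal Z_N$ be the ideal sheaf of the next center on $X_{J_i}\{N\}$.
For large $d$, choose finitely many elements of $J_i^d\{n\}$ that generate
$\mathcal Z_nJ_i^d$. They generate $\mathcal Z_NJ_i^d$ on $\Omega_N$. The
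associated points of the center are fixed by the connected group $\GL_N$, so
they lie in $\Omega_N$. Hence our elements are sections of
$\mathcal Z_NJ_i^d$ everywhere, and their translates generate this sheaf.
Let $\fc$ be the stable ideal that they generate, and set $J_{i+1}=J_i\fc$.
Then $X_{J_{i+1}}\{N\}$ is the blow-up along $\mathcal Z_N$. Its open set
$\Omega_N$ is the preimage of the previous one, so $J_{i+1}$ is determined at
level $n$, by flat base change.

For the last $i$, set $J=J_i\fa$. Since $\fa$ is already invertible on the
blow-up, this changes neither the blow-up nor $\Omega_N$, and it gives
$V(J)=V(\fa)$.
\end{proof}

We now make the functoriality explicit. By Theorem~\ref{thm:quoted}(a), we
may take $V(\fa)=X_{\sing}$.

\begin{cor}\label{cor:functorial}
Let $X$ be an irreducible $\GL$-variety. There is a finitely generated graded
$\GL$-algebra $\mathcal R$, with $\mathcal R_0=\cO(X)$, such that
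$\widetilde X\{V\}=\Proj\mathcal R\{V\}$ has the following properties for
vector spaces of large dimension.
\begin{itemize}
\item[(i)] The morphism $\widetilde X\{V\}\to X\{V\}$ is a resolution and an
isomorphism over the smooth locus. The preimage of the singular locus is a
simple normal crossing divisor.
\item[(ii)] A surjection $V\to V'$ induces, functorially, a closed immersion
$\widetilde X\{V'\}\to\widetilde X\{V\}$ over $X\{V'\}\to X\{V\}$.
\item[(iii)] The dual complex of the divisor in {\em (i)} does not depend on
$V$.
\end{itemize}
\end{cor}

\begin{proof}
Take $\mathcal R=\bigoplus_dJ^d$. Part (i) is Theorem~\ref{thm:main}.
Polynomial functors preserve surjections, which gives (ii). Each stratum of
the divisor is $\GL_N$-stable and so meets $\Omega_N$, where it is pulled
back from level $n$ along a bundle of affine spaces. This gives (iii).
\end{proof}

\section{Normalization}\label{sec:normalization}

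The global functions on $\widetilde X\{V\}$ form the normalization of
$\cO(X\{V\})$. In this section, we show that they need not form a finitely
generated $\GL$-algebra. Following Snowden~\cite{Snowden}, we evaluate
$\GL$-algebras on super vector spaces. This evaluation is an exact symmetric
monoidal functor. On a finite dimensional super vector space, it takes
finitely generated $\GL$-algebras to finitely generated, hence noetherian,
supercommutative algebras.

\subsection*{A projective bundle}
For $V\neq0$ of finite dimension, consider pairs of polynomial functions
\[
g=g_1+g_2,\qquad \varphi=\varphi_2+\varphi_3
\]
on $V$, where subscripts give the degrees of homogeneous components. The
coordinate ring of the space of pairs is $\mathcal S\{V\}$, where
\[
\mathcal S=\Sym(\V\oplus\Sym^2\V)\ot\Sym(\Sym^2\V\oplus\Sym^3\V).
\]
A linear form $m$ on $V$ acts by $(g,\varphi)\mapsto(g,\varphi+mg)$. Let
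$Q\subset\mathcal S$ be the algebra of invariants, bigraded by the degrees in
$g$ and $\varphi$. Set
\[
\overline A=\bigoplus_{k\geq0}Q_{3k,k},\qquad
A=K[Q_{3,1}]\subset\overline A,\qquad X=\Spec A .
\]
The representation $Q_{3,1}$ has finite length, so $X$ is an irreducible
$\GL$-variety.

\begin{thm}\label{thm:normalization}
Each $X\{V\}$ is the cone over a smooth projective variety. The normalization
of $A$ is $\overline A$, and it is not finitely generated. Moreover, $A$ has
no integral extension that is a normal finitely generated $\GL$-domain.
\end{thm}

\begin{proof}
The map $m\mapsto mg$ is injective for $g\neq0$. So the quotients of the
space of all $\varphi$ by $V^*g$ form a vector bundle on the projective space
of all $g$. Let $\mathbf P$ be its bundle of lines. The locus $g=0$ has
codimension at least two, so $Q_{3k,k}\{V\}=H^0(\mathbf P,L^k)$ for the line
bundle $L$ of bidegree $(3,1)$.

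For $v\in V$, let $d_v$ denote the differential at $v$, viewed as a linear
form on $V$, and set
\[
\Phi_v=g(v)^2\varphi-\big(g(v)\,d_v\varphi-\varphi(v)\,d_vg\big)\,g .
\]
When $g(v)\neq0$, this equals $g(v)^2\big(\varphi-d_v(\varphi/g)\,g\big)$, so
the linear map $\varphi\mapsto\Phi_v$ has kernel exactly $V^*g$. Thus the
coefficients of the $\Phi_v$ lie in $Q_{2,1}$, and they define a morphism on
$\mathbf P$ that embeds each fiber linearly. Multiplying them by the
coefficients of $g$ shows that $L$ is very ample. Hence $A\{V\}$ is the
homogeneous coordinate ring of the smooth variety $\mathbf P$, and the
section ring $\overline A\{V\}$ is its normalization. Taking the union over
$V=K^n$ shows that $\overline A$ is the normalization of $A$.

The algebra $Q$ is the kernel of the derivation
$\mathcal S\to\mathcal S\ot\V$ that differentiates the action of $m$.
Evaluate on the purely odd space $K^{0|2}$, with basis $\mu_1,\mu_2$.
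Its symmetric square is even and one dimensional, and its symmetric cube is
zero. So $\mathcal S$ becomes $K[a,c]\ot\Lambda(\xi_1,\xi_2)$, where the
$\xi_i$, $a$, and $c$ are the coordinates of $g_1$, $g_2$, and $\varphi_2$.
The derivation kills $a$ and the $\xi_i$, and it sends $c$ to a nonzero
multiple of $\xi_1\ot\mu_2-\xi_2\ot\mu_1$. Its kernel consists of the $f$
with $\xi_1\partial_cf=\xi_2\partial_cf=0$, and so equals
\[
K[a]\ot\Lambda(\xi_1,\xi_2)+\xi_1\xi_2\,K[a,c].
\]
Therefore
\[
\overline A\{K^{0|2}\}=K\oplus\bigoplus_{k\geq1}K\,\xi_1\xi_2\,a^{3k-2}c^k .
\]
Its augmentation ideal is infinite dimensional and has square zero. This ring
is not noetherian, so $\overline A$ is not finitely generated.

Finally, suppose $A\subset B$ is integral, with $B$ a normal finitely
generated $\GL$-domain. Then $\overline A\subset B$. The field trace divided
by the degree, taken in finite subextensions, gives an equivariant
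$\overline A$-linear retraction $B\to\overline A$. Thus
$\overline A\{K^{0|2}\}$ is a subring and a module direct summand of the
noetherian ring $B\{K^{0|2}\}$. Its ideals are then contracted from that
ring, so it is noetherian, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABTW}
D.\ Abramovich, A.\ Belotto da Silva, M.\ Temkin, and J.\ W{\l}odarczyk,
``Principalization on logarithmically foliated orbifolds,'' preprint, 2025.

\bibitem{AdJ}
D.\ Abramovich and A.\ J.\ de Jong,
``Smoothness, semistability, and toroidal geometry,''
J.\ Algebraic Geom.\ 6 (1997), 789--801.

\bibitem{ATW}
D.\ Abramovich, M.\ Temkin, and J.\ W{\l}odarczyk,
``Functorial embedded resolution via weighted blowings up,''
Algebra Number Theory 18 (2024), 1557--1587.

\bibitem{BDES}
A.\ Bik, J.\ Draisma, R.\ H.\ Eggermont, and A.\ Snowden,
``The geometry of polynomial representations,'' arXiv:2105.12621.

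\bibitem{CDD}
C.\ H.\ Chiu, A.\ Danelon, and J.\ Draisma,
``Singular loci in varieties of tensors,'' preprint, 2025.

\bibitem{CDS}
C.\ H.\ Chiu, A.\ Danelon, and A.\ Snowden,
``The singular locus of a $\GL$-variety,'' arXiv:2605.30726.

\bibitem{Draisma}
J.\ Draisma, ``Topological Noetherianity of polynomial functors,''
J.\ Amer.\ Math.\ Soc.\ 32 (2019), 691--707.

\bibitem{Hironaka}
H.\ Hironaka, ``Resolution of singularities of an algebraic variety over a
field of characteristic zero I, II,''
Ann.\ of Math.\ 79 (1964), 109--203, 205--326.

\bibitem{Kollar}
J.\ Koll\'ar, {\em Lectures on Resolution of Singularities},
Ann.\ of Math.\ Studies 166, Princeton University Press, 2007.

\bibitem{McQuillan}
M.\ McQuillan, ``Very functorial, very fast, and very easy resolution of
singularities,'' Geom.\ Funct.\ Anal.\ 30 (2020), 858--909.

\bibitem{Snowden}
A.\ Snowden, ``The spectrum of a twisted commutative algebra,''
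arXiv:2002.01152.

\bibitem{Vainsencher}
I.\ Vainsencher, ``Complete collineations and blowing up determinantal
ideals,'' Math.\ Ann.\ 267 (1984), 417--432.

\bibitem{Wlodarczyk}
J.\ W{\l}odarczyk, ``Functorial resolution by torus actions,''
arXiv:2203.03090.

\end{thebibliography}
\end{document}
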